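\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of existence and uniqueness for time inhomogeneous\\
stochastic differential equations with local times on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of \'Etor\'e and Martinez on weak existence, strong existence and pathwise uniqueness for one-dimensional equations involving the local times of the unknown process on finitely many $C^1$ curves. By Tanaka's formula, the local times cancel when one subtracts from the process a truncated multiple of its distance to each curve. The remaining It\^o equation is treated with a single occupation estimate. We need no It\^o--Peskir formula, no transformation rule for local times and no result on partial differential equations. The proof also removes the ``average jumps'' hypothesis, and only requires the diffusion coefficient to be $1/2$-H\"older between the curves.
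\end{abstract}

\section{Introduction}

\subsection{Presentation}

Harrison and Shepp \cite{HS} solved the equation $dX_t=dW_t+\beta\,dL^0_t(X)$, $|\beta|<1$, of the skew Brownian motion by a piecewise linear change of variable. Le Gall \cite{LG84} turned this into a general method for time homogeneous equations with local time. For a time-dependent parameter $\beta(t)$, pathwise uniqueness is due to Weinryb \cite{Wein}, and solutions were constructed in \cite{EM12} and \cite{BO}.

\'Etor\'e and Martinez \cite{EM} then let the coefficients and the interfaces all depend on time, and considered
\begin{equation}\label{eq:X}
dX_t=\sigma(t,X_t)\,dW_t+b(t,X_t)\,dt+\sum_{i=1}^I\beta_i(t)\,dL^{x_i}_t(X),\qquad t\in[0,T],\quad X_0=x_0 .
\end{equation}
Here $x_1<\dots<x_I$ are $C^1$ curves and the $\beta_i$ are $C^1$ functions with values in $(-1,1)$. The coefficients $\sigma$ and $b$ are bounded and measurable, and $\sigma$ is bounded below by a positive constant. Their main result on this equation is Theorem 3.5 of \cite{EM} (we use the numbering of the arXiv version). It states that \eqref{eq:X} has a weak solution, and that pathwise uniqueness and strong existence hold under two further hypotheses. The first, $\mathbf H^{(x_i)}$, says that $\sigma$ is $C^1$ in space off the curves, with bounded derivative. The second, $\mathbf{AJ}^{(x_i)}$, bounds the jumps of $\sigma^2(t,\cdot)$ at each level by a multiple of their average over time.

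The proof in \cite{EM} adapts Peskir's change of variable formula \cite{Pe} and extends it to several curves. It then computes how local times on curves transform under a change of variable. Finally it invokes the well-posedness of a martingale problem with measurable coefficients \cite{SV} and a uniqueness criterion of Le Gall. Later, Wilson \cite{Wi} treated time-dependent local time terms spread over fixed levels by a measure. He constructs for this purpose an integral with respect to local time in time and space, and he too proves a transformation rule for local times.

Our aim is to prove the theorem of \cite{EM} without any of these tools. The idea is visible for one interface. For \emph{every} continuous semimartingale $Z$ and every $C^1$ function $\beta$, Tanaka's formula and the product rule give
\[
d\big(Z_t-\beta(t)|Z_t|\big)=\big(1-\beta(t)\sgn Z_t\big)\big(dZ_t-\beta(t)\,dL^0_t(Z)\big)-\beta'(t)|Z_t|\,dt .
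\]
The first factor on the right is invertible. So the identity can be read in both directions, and only the local time of $Z$ ever appears. For several curves we truncate $|\cdot|$ and add up the corrections. This gives a transform that has the $\beta_i$ themselves as coefficients, leaves the curves in place, and produces an It\^o equation with bounded coefficients. For that equation, existence and uniqueness both follow from the fact that a nondegenerate It\^o process spends time $O(\eps)$ in an interval of length $\eps$.

Several of the ideas are borrowed. Removing local times by a space transform is the strategy of \cite{HS,LG84,EM12,EM}. Tanaka's formula also underlies Kurtz's proof of Peskir's formula, given in \cite{Pe}. Perturbations of the identity supported near the singular points were used by Leobacher and Sz\"olgyenyi \cite{LS} to remove jumps of a drift. Our uniqueness argument, which interpolates between two solutions and then takes their maximum, is the local time method of Perkins \cite{Per} and Le Gall \cite{LG83} for Nakao's theorem \cite{Na}, carried out along curves. What we add is the reduction of the whole theorem to these elementary steps, under weaker hypotheses. The parts of \cite{EM} on transmission problems and generators are not considered here.

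Section \ref{sec:prelim} contains what we need on It\^o equations and on Tanaka's formula. The theorem is stated and proved in Section \ref{sec:main}. So that no difficulty is left in a citation, the Appendix proves the classical weak existence theorem that we use.

\subsection{Notations}

We fix $T>0$, set $E=[0,T]\times\R$, and fix $C^1$ functions $x_1<\dots<x_I$ on $[0,T]$. For $0<m<M$, we write $\Theta(m,M)$ for the Borel functions $E\to[m,M]$ and $\Xi(M)$ for the Borel functions $E\to[-M,M]$. We say that $\sigma$ satisfies $(\mathbf H)$ if, for some constant $K$,
\begin{equation}\tag{$\mathbf H$}
|\sigma(t,x)-\sigma(t,y)|^2\le K|x-y|\quad\text{whenever $[x,y]$ contains none of the points $x_i(t)$.}
\end{equation}
A bounded function satisfying $\mathbf H^{(x_i)}$ is uniformly Lipschitz in space between the curves, so it satisfies $(\mathbf H)$.

We set $\sgn 0=0$. The symmetric local time of a continuous semimartingale $Z$ at $a$ is
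\begin{equation}\label{eq:L}
L^a_t(Z)=\lim_{\eps\downarrow0}\frac1{2\eps}\int_0^t\1_{|Z_s-a|<\eps}\,d\langle Z\rangle_s ,
\end{equation}
and $L^{x_i}(X)=L^0(X-x_i)$. A solution of \eqref{eq:X} is a continuous semimartingale $X$ satisfying \eqref{eq:X} on a filtered space that carries a Brownian motion $W$. It is strong if it is adapted to the augmented filtration of $W$.

\section{Preliminaries on local times and It\^o equations}\label{sec:prelim}

Besides It\^o's formula and Girsanov's theorem, we use two textbook facts \cite[Chapters VI and IX]{RY}.
\begin{itemize}
\item One has Tanaka's formula $d|Z_t-a|=\sgn(Z_t-a)\,dZ_t+dL^a_t(Z)$, where $dL^a(Z)$ is carried by $\{Z=a\}$, and the occupation formula $\int_0^Tf(Z_t)\,d\langle Z\rangle_t=\int_\R f(a)L^a_T(Z)\,da$ for Borel $f\ge0$.
\item (Yamada--Watanabe.) For an It\^o equation, pathwise uniqueness implies uniqueness in law. Together with weak existence, it implies the existence of a strong solution.
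\end{itemize}

\subsection{An occupation estimate and weak existence}

\begin{lemma}\label{lem:occ}
Let $Z_t=z+N_t+\int_0^tc_s\,ds$, where $N$ is a continuous martingale with $N_0=0$ and $m^2dt\le d\langle N\rangle_t\le M^2dt$, and where $|c|\le M$. There is a constant $C=C(m,M,T)$ such that
\begin{equation}\label{eq:occ}
\E\int_0^T\1_{|Z_t|\le\eps}\,dt\le C\eps\qquad\text{for all }\eps>0 .
\end{equation}
\end{lemma}

\begin{proof}
Tanaka's formula gives $\E L^a_T(Z)\le\E|Z_T-z|+MT\le M\sqrt T+2MT$ for every $a$. The occupation formula gives $m^2\int_0^T\1_{|Z_t|\le\eps}\,dt\le\int_{-\eps}^\eps L^a_T(Z)\,da$.
\end{proof}

For $\bar\sigma\in\Theta(m,M)$ and $\bar b\in\Xi(M)$, consider the It\^o equation
\begin{equation}\label{eq:Y}
dY_t=\bar\sigma(t,Y_t)\,dW_t+\bar b(t,Y_t)\,dt,\qquad t\in[0,T],\quad Y_0=y_0 .
\end{equation}

\begin{theorem}[Krylov {\cite[Theorem 2.6.1]{Kr}}]\label{thm:krylov}
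Equation \eqref{eq:Y} has a weak solution.
\end{theorem}

In the Appendix we derive this classical result from Lemma \ref{lem:occ}.

\subsection{Pathwise uniqueness when the diffusion coefficient jumps along curves}

\begin{proposition}\label{prop:uniq}
If $\bar\sigma$ satisfies $(\mathbf H)$, then pathwise uniqueness holds for \eqref{eq:Y}.
\end{proposition}

\begin{proof}
Let $Y$ and $\tilde Y$ be two solutions driven by the same $W$, and let $D=Y-\tilde Y$.

\medskip
\textbf{Step 1: $L^0(D)=0$.} Let $J^i_t$ be the indicator of the event that $D_t\neq0$ and $x_i(t)$ lies in the closed interval with endpoints $Y_t$ and $\tilde Y_t$. For $u\in[0,1]$, Lemma \ref{lem:occ} applies to
\[
Z^u=uY+(1-u)\tilde Y-x_i ,
\]
with a constant independent of $u$. If $J^i_t=1$, the affine function $u\mapsto Z^u_t$ has slope $D_t$ and a zero in $[0,1]$. Hence $|Z^u_t|\le\eps$ on a subset of $[0,1]$ of length at least $\min(1,\eps/|D_t|)$. Integrating \eqref{eq:occ} in $u$ and dividing by $\eps$, we get
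\[
\E\int_0^TJ^i_t\,\min\Big(\frac1\eps,\frac1{|D_t|}\Big)dt\le C .
\]
Letting $\eps\downarrow0$ shows that $\int_0^TJ^i_t|D_t|^{-1}dt<\infty$ a.s. Now by $(\mathbf H)$,
\[
d\langle D\rangle_t=\big(\bar\sigma(t,Y_t)-\bar\sigma(t,\tilde Y_t)\big)^2dt\le\Big(K|D_t|+M^2\sum_iJ^i_t\Big)dt .
\]
So $d\langle D\rangle$ does not charge $\{D=0\}$, and $\int_0^T\1_{D_t\ne0}\,|D_t|^{-1}d\langle D\rangle_t<\infty$ a.s. By \eqref{eq:L} and dominated convergence,
\[
L^0_T(D)\le\lim_{\eps\downarrow0}\int_0^T\1_{0<|D_t|<\eps}\,\frac{d\langle D\rangle_t}{|D_t|}=0 .
\]

\textbf{Step 2: the maximum is a solution.} Let $U=\max(Y,\tilde Y)=\frac12(Y+\tilde Y+|D|)$. By Tanaka's formula and Step 1,
\[
dU_t=\frac{1+\sgn D_t}2\,dY_t+\frac{1-\sgn D_t}2\,d\tilde Y_t=\bar\sigma(t,U_t)\,dW_t+\bar b(t,U_t)\,dt .
\]
Since $U\ge Y$ and $U\ge\tilde Y$, we have $Y=U=\tilde Y$ as soon as these three solutions have the same expectation at each time. If $\bar b=0$, all these expectations equal $y_0$, and we are done.

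\medskip
\textbf{Step 3: the drift.} By the case $\bar b=0$ and Yamada--Watanabe, the equation without drift has uniqueness in law. Let $Y$ be any solution of \eqref{eq:Y}, under a probability $\P$. As $\bar b/\bar\sigma$ is bounded, Girsanov's theorem gives an equivalent probability $\Q$ under which $Y$ solves the equation without drift, and
\[
\frac{d\P}{d\Q}=\exp\Big(\int_0^T\frac{\bar b}{\bar\sigma^2}(t,Y_t)\,dY_t-\frac12\int_0^T\frac{\bar b^2}{\bar\sigma^2}(t,Y_t)\,dt\Big).
\]
The $\Q$-law of $Y$ determines the joint $\Q$-law of $Y$ and this density, hence the $\P$-law of $Y$. Thus all solutions of \eqref{eq:Y} have the same law, and Step 2 concludes.
\end{proof}

\subsection{Functions with corners on the curves}

Let $\cK$ be the class of functions
\[
f(t,x)=f_0(t,x)+\sum_{i=1}^Ic_i(t)\,|x-x_i(t)|,\qquad f_0\in C^{1,2}(E),\quad c_i\in C^1([0,T]).
\]
We define $f'_t$, $f'_x$ and $f''_{xx}$ on all of $E$ by the usual rules, with the conventions $|\cdot|'=\sgn$ and $|\cdot|''=0$. For any continuous semimartingale $X$, apply It\^o's formula to $f_0(t,X_t)$, and Tanaka's formula and the product rule to $c_i(t)|X_t-x_i(t)|$. This shows that $f(t,X_t)$ is a semimartingale, with
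\begin{equation}\label{eq:ito}
df(t,X_t)=f'_t(t,X_t)\,dt+f'_x(t,X_t)\,dX_t+\tfrac12f''_{xx}(t,X_t)\,d\langle X\rangle_t+\sum_ic_i(t)\,dL^{x_i}_t(X).
\end{equation}

\section{Removing the local times}\label{sec:main}

\subsection{Main results}

Throughout this section $\sigma\in\Theta(m,M)$, $b\in\Xi(M)$, and the functions $\beta_i:[0,T]\to(-1,1)$ are of class $C^1$.

Choose $\delta>0$ such that $x_{i+1}-x_i>2\delta$ on $[0,T]$ for all $i<I$. Choose a function $h$ supported in $(-\delta,\delta)$ and smooth away from $0$, with $|h'|\le1$ and $h(z)=|z|$ near $0$. Our transform is
\[
F(t,x)=x-\sum_{i=1}^I\beta_i(t)\,h\big(x-x_i(t)\big).
\]
Since $h-|\cdot|$ is smooth, $F$ belongs to $\cK$, with $c_i=-\beta_i$. The derivatives $F'_t$ and $F''_{xx}$ are bounded. At each point at most one term of the sum contributes, so with $\kappa=\max_{i,t}|\beta_i(t)|<1$ we have
\begin{equation}\label{eq:F}
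1-\kappa\le F'_x\le1+\kappa,\qquad F(t,x_i(t))=x_i(t),\qquad F'_x(t,x_i(t))=1 .
\end{equation}
In particular $F(t,\cdot)$ is an increasing bijection of $\R$. Let $G(t,\cdot)$ be its inverse, and set
\begin{equation}\label{eq:coef}
\bar\sigma(t,y)=(\sigma F'_x)\big(t,G(t,y)\big),\qquad
\bar b(t,y)=\big(F'_t+bF'_x+\tfrac12\sigma^2F''_{xx}\big)\big(t,G(t,y)\big).
\end{equation}

\begin{proposition}\label{prop:equiv}
A continuous adapted process $X$ solves \eqref{eq:X} if and only if $Y_t=F(t,X_t)$ solves \eqref{eq:Y}, with the coefficients \eqref{eq:coef}, the same Brownian motion, and $y_0=F(0,x_0)$.
\end{proposition}

\begin{theorem}\label{thm:main}
Equation \eqref{eq:X} has a weak solution. If $\sigma$ satisfies $(\mathbf H)$, then pathwise uniqueness holds and \eqref{eq:X} has a unique strong solution.
\end{theorem}

\begin{remark}
Since $\mathbf H^{(x_i)}$ implies $(\mathbf H)$, Theorem \ref{thm:main} contains Theorem 3.5 of \cite{EM}. Dropping $\mathbf{AJ}^{(x_i)}$ is a real gain: if the curves are strictly monotone, that hypothesis forbids every jump of $\sigma$.
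\end{remark}

\begin{remark}
Proposition \ref{prop:uniq} is not a special case of the criterion of Le Gall quoted in \cite{EM}. That criterion asks for one increasing function $f$ with $|\bar\sigma(t,x)-\bar\sigma(t,y)|^2\le|f(x)-f(y)|$ for all $t$. If $\bar\sigma$ jumps along a nonconstant curve, such an $f$ would need uncountably many jumps. This situation arises even when $\sigma\equiv1$. For $x_1=0$, $x_2(t)=1+t$ and $\beta_1=\beta_2=1/2$, the transformed coefficient of \cite{EM} jumps from $1/3$ to $1/9$ across the line $y=(1+t)/3$. In such cases the last step of the proof in \cite{EM} needs an additional argument, which Proposition \ref{prop:uniq} supplies.
\end{remark}

\subsection{Proofs}

\begin{proof}[Proof of Proposition \ref{prop:equiv}]
Let $X$ be any continuous semimartingale and $Y_t=F(t,X_t)$. By \eqref{eq:F}, $F'_x(t,X_t)=1$ on the support of each $dL^{x_i}(X)$. So \eqref{eq:ito} reads
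\begin{equation}\label{eq:key}
dY_t=F'_x\,\Big(dX_t-\sum_i\beta_i(t)\,dL^{x_i}_t(X)\Big)+F'_t\,dt+\tfrac12F''_{xx}\,d\langle X\rangle_t ,
\end{equation}
where functions on $E$ are evaluated at $(t,X_t)$. If $X$ solves \eqref{eq:X}, this is \eqref{eq:Y}.

For the converse we first check that $G\in\cK$. Off the curves, $G$ is $C^1$ by the implicit function theorem, and then $C^{1,2}$ because $G'_y=1/F'_x(t,G)$. Near the $i$-th curve, put $z=x-x_i(t)$ and $v=y-x_i(t)$. There the relation $y=F(t,x)$ is
\[
v=z-\beta_i|z|,\qquad\text{that is,}\qquad z=\frac{v+\beta_i|v|}{1-\beta_i^2}.
\]
Hence $G(t,y)-\sum_i\frac{\beta_i(t)}{1-\beta_i(t)^2}|y-x_i(t)|$ is $C^{1,2}$ near every point of $E$, as required.

Now let $Y$ solve \eqref{eq:Y}. Since $G\in\cK$, the process $X_t=G(t,Y_t)$ is a semimartingale, so \eqref{eq:key} holds. Taking quadratic variations gives $(F'_x)^2d\langle X\rangle_t=(\sigma F'_x)^2dt$, that is, $d\langle X\rangle_t=\sigma^2dt$. Comparing \eqref{eq:key} with \eqref{eq:Y} then yields
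\[
F'_x\,\Big(dX_t-\sum_i\beta_i(t)\,dL^{x_i}_t(X)-\sigma\,dW_t-b\,dt\Big)=0 .
\]
Integrating the bounded process $1/F'_x(t,X_t)$ against both sides gives \eqref{eq:X}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The coefficients \eqref{eq:coef} are Borel and bounded, and $\bar\sigma\ge(1-\kappa)m$. By Theorem \ref{thm:krylov}, equation \eqref{eq:Y} has a weak solution $Y$. By Proposition \ref{prop:equiv}, $G(t,Y_t)$ is a weak solution of \eqref{eq:X}.

Suppose that $\sigma$ satisfies $(\mathbf H)$. Then so does $\sigma F'_x$, because $F'_x$ and $F''_{xx}$ are bounded. So does $\bar\sigma$, because $G(t,\cdot)$ is increasing, is $(1-\kappa)^{-1}$-Lipschitz and fixes each $x_i(t)$. By Proposition \ref{prop:uniq} and Yamada--Watanabe, \eqref{eq:Y} has pathwise uniqueness and a strong solution. Proposition \ref{prop:equiv} transfers both properties to \eqref{eq:X}, since $X$ and $Y$ determine each other at each time.
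\end{proof}

\appendix
\section{Weak existence for the It\^o equation}

We prove Theorem \ref{thm:krylov} by Krylov's compactness scheme. The estimate it requires follows from Lemma \ref{lem:occ} by a device familiar from intersection local times: the squared $L^2$ norm of an occupation density measures the time that two independent copies spend together.

\begin{proof}[Proof of Theorem \ref{thm:krylov}]
By mollification, choose Lipschitz functions $\sigma_n\in\Theta(m,M)$ and $b_n\in\Xi(M)$ converging a.e.\ on $E$ to $\bar\sigma$ and $\bar b$. Let $Y^n$ solve \eqref{eq:Y} with these coefficients, and let $\P_n$ be its law on $C([0,T])$. We write $\omega$ for the canonical process and $\|\cdot\|$ for the norm of $L^2(E)$. Since $\E|Y^n_t-Y^n_s|^4\le\mathrm{const}\cdot|t-s|^2$ uniformly in $n$, Kolmogorov's criterion lets us assume that $\P_n$ converges weakly to some $\P_\infty$.

\medskip
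\textbf{Step 1: the estimate.} Let $\tilde Y^n$ be an independent copy of $Y^n$, and let $p_\eps(t,y)=\eps^{-1}\P(|Y^n_t-y|\le\eps/2)$. Lemma \ref{lem:occ}, applied to $Y^n-\tilde Y^n$, gives
\[
\|p_\eps\|^2=\frac1{\eps^2}\int_0^T\E\big(\eps-|Y^n_t-\tilde Y^n_t|\big)^+dt
\le\frac1\eps\,\E\int_0^T\1_{|Y^n_t-\tilde Y^n_t|\le\eps}\,dt\le C ,
\]
with $C$ independent of $n$ and $\eps$. For $f\in C_c(E)$, the integral $\int_E|f|\,p_\eps$ tends to $\E\int_0^T|f(t,Y^n_t)|\,dt$ as $\eps\downarrow0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:krylov}
\E_n\int_0^T|f(t,\omega_t)|\,dt\le\sqrt C\,\|f\| .
\end{equation}
By weak convergence this also holds for $n=\infty$. It says that the measure $dt\,\P_n(\omega_t\in dy)$ has a density of $L^2$ norm at most $\sqrt C$. It therefore extends to all Borel $f$, for every $n\le\infty$.

\medskip
\textbf{Step 2: passage to the limit.} Fix $\varphi\in C^2_c(\R)$. Put $g_n=\frac12\sigma_n^2\varphi''+b_n\varphi'$ and $g=\frac12\bar\sigma^2\varphi''+\bar b\varphi'$, so that $\|g_n-g\|\to0$. Fix $s<t$ and a continuous functional $H$ of $(\omega_r)_{r\le s}$ with $|H|\le1$, and let
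\[
\Gamma(f)=H\cdot\Big(\varphi(\omega_t)-\varphi(\omega_s)-\int_s^tf(r,\omega_r)\,dr\Big).
\]
It\^o's formula gives $\E_n\Gamma(g_n)=0$, so $|\E_n\Gamma(g_k)|\le\sqrt C\,\|g_k-g_n\|$ by \eqref{eq:krylov}. The functional $\Gamma(g_k)$ is bounded and continuous, so $|\E_\infty\Gamma(g_k)|\le\sqrt C\,\|g_k-g\|$. Letting $k\to\infty$ and using \eqref{eq:krylov} once more, we obtain $\E_\infty\Gamma(g)=0$. Thus $\P_\infty$ solves the martingale problem for $(\bar\sigma^2,\bar b)$ started at $y_0$. This is equivalent to being the law of a weak solution of \eqref{eq:Y} \cite[Section 5.4]{KS}.
\end{proof}

\end{document}
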